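\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wh}{\widehat}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Beurling's Theorem for semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove Beurling's theorem, with polynomial denominators, for every
connected noncompact semisimple Lie group $G$ with finite centre. The weight is the
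spherical function and the critical exponent is $\dim G/K$. Beyond this
exponent the $K$-finite solutions are exactly the derivatives, up to an
explicit order, of heat kernels of $G$.
\end{abstract}
\maketitle

\section{Introduction}
The model for this article is the following theorem. Its case $\ell=1$,
$d=0$ is due to Beurling, with a proof published by H\"ormander \cite{Hor}.

\begin{Theorem}[Bonami, Demange, Jaming \cite{BDJ}]\label{BDJ}
Let $d\ge0$, $0\neq g\in L^2(\R^\ell)$ and
$\widetilde g(y)=\int g(x)e^{-ix\cdot y}dx$. Then
$$\int_{\R^\ell}\int_{\R^\ell}
\frac{|g(x)|\,|\widetilde g(y)|\,e^{|x\cdot y|}}{(1+|x|+|y|)^d}\,dx\,dy<\infty$$
if and only if $g=Pe^{-Q}$, where $Q$ is a real positive definite quadratic
form and $P$ is a polynomial of degree less than $(d-\ell)/2$.
\end{Theorem}

This statement contains a vanishing theorem, the exact range of $d$ in which
it holds, and the list of solutions outside that range. For further
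Euclidean developments see \cite{Hed, Gao, Ne}.

Sarkar and Sengupta \cite{SS1} proved the vanishing theorem, with $d=0$, for
the full group $SL(2,\R)$. They also treated Riemannian symmetric spaces, with denominators in rank one in \cite{SS2}, and in arbitrary rank in
\cite{SS3}. On general semisimple groups the results known to us assume
separate decay of the function. Hardy's theorem is in \cite{CSS}, and its critical case
is studied in \cite{Sa1, Sa2, Th}. Thangavelu \cite{Th} determined the Fourier
transforms of the functions satisfying critical Hardy conditions. He identified
the functions themselves for $SL(2,\R)$ and conjectured such a description in
real rank one. He also proved a version of Beurling's theorem under an
additional Cowling--Price condition. We know of no unconditional Beurling
theorem on a full noncompact semisimple group beyond \cite{SS1}.

Our aim is to prove all three parts of Theorem \ref{BDJ} for every connected noncompact
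semisimple group $G$ with finite centre (Theorem \ref{main}). Vanishing holds
exactly for $d\le\dim G/K$. For larger $d$, each $K$-finite component of a
solution is a combination of derivatives of one heat kernel, of order less than
$(d-\dim G/K)/2$, and every such combination is a solution. The weight is the
spherical function $\phi_\lambda(x)$. In higher rank this is, in most
directions, exponentially smaller than the radial weight
$e^{|\lambda||x|}\Xi(x)$ of \cite{SS2}. The theorem is new even for
$SL(2,\R)$, and it identifies the functions in the critical case of Hardy's
theorem in every rank.

As in \cite{SS1, SS2}, the Abel transform carries the problem to Euclidean
space. We take the comparison of different matrix entries from \cite{SS2}, and
the use of the subrepresentation theorem from \cite{CSS}. Two further tools
are needed. The weight $\phi_\lambda$ leads to $e^{x\cdot y}$ instead of
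$e^{|x\cdot y|}$, so we prove a one-sided form of Theorem \ref{BDJ}
(Lemma \ref{euclid}). To recover the function from its transform we use the
linear relations among matrix coefficients known from Arthur's
Paley--Wiener theorem \cite{Ar}; see also \cite{BSc, BSo}. For polynomial
data these can be handled by commutative algebra (Lemma \ref{PW}).

Section 2 fixes notation and records the known results that we use. Section 3
contains the main theorem and its proof. Section 4 treats $SL(2,\R)$, symmetric
spaces and the other uncertainty principles.

\section{Notation and preliminaries}
The letters $C,c$ denote positive constants and $L$ a positive integer. They
may change from line to line and may depend on the data fixed in an argument.

Let $G$ be a connected noncompact semisimple Lie group with finite centre, and
$\fg=\fk+\fp$ a Cartan decomposition with involution $\theta$. Norms come from
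$-B(\cdot,\theta\,\cdot)$, where $B$ is the Killing form. We identify $\fa$
with $\fa^*$ when convenient. Let $G=KAN$ be an Iwasawa decomposition, and
write $x=\kappa(x)e^{H(x)}n$. The Haar measure is $dx=e^{2\rho(Y)}dk\,dY\,dn$
for $x=ke^Yn$. Let $M$ be the centraliser of $A$ in $K$, $W$ the Weyl group, and
$\Sigma_0^+$ the set of indivisible positive roots. Put
$$\ell=\dim\fa,\qquad d_X=\dim G/K.$$
Write $x=k_1e^{x^+}k_2$ with $x^+\in\overline{\fa^+}$, and $|x|=|x^+|$. For
$\lambda\in\fa^*$ let $\lambda^+$ be its dominant $W$-conjugate. We denote by
$\cE$ the space of $f$ with $\int_G|f(x)|e^{R|x|}dx<\infty$ for all $R$.

The spherical function $\phi_\lambda(x)=\int_Ke^{(\lambda-\rho)H(xk)}dk$ is
convex and $W$-invariant in $\lambda\in\fa^*$. With $\Xi=\phi_0\le 1$ we have,
for $\lambda\in\fa^*$ (see \cite[\S4.6]{GV}),
\begin{equation}\label{upper}
\Xi(x)\le\phi_\lambda(x)\le e^{\lambda^+(x^+)}\Xi(x),\qquad
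e^{-\rho(x^+)}\le\Xi(x)\le C(1+|x|)^Le^{-\rho(x^+)}.
\end{equation}
We also need the uniform lower bound
\begin{equation}\label{lower}
\phi_\lambda(x)\ge c\,(1+|\lambda|)^{-\dim K}e^{(\lambda^+-\rho)(x^+)}.
\end{equation}
To see it, let $a=e^{x^+}$ and write $k\in K$ near $e$ as $\bar nm_0bn\in\bar NMAN$. Then
$H(ak)=H(a\bar na^{-1})+x^++\log b$. Since $\Ad(a)$ contracts
$\bar{\mathfrak n}$, we get $|H(ak)-x^+|\le C\operatorname{dist}(k,e)$. Now
restrict the integral for $\phi_{\lambda^+}(a)$ to a ball about $e$ of radius
$c/(1+|\lambda|)$.

Put $\omega(\lambda)=\min_{\alpha\in\Sigma_0^+}|\langle\lambda,\alpha\rangle|$
and $\varpi(\lambda)=\prod_{\alpha\in\Sigma_0^+}\langle\lambda,\alpha\rangle$.
Expanding $\lambda^+$ in the basis dual to the simple roots gives
$\lambda^+(x^+)\ge c_0\,\omega(\lambda)|x|$ for some $c_0>0$. Hence
\begin{equation}\label{lower2}
\phi_\lambda(x)\ge c\,(1+|\lambda|)^{-L}(1+|x|)^{-L}
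e^{c_0\omega(\lambda)|x|}\,\Xi(x).
\end{equation}
We set $\delta(\lambda)=c_1|\varpi(\lambda)|(1+|\lambda|)^{-|\Sigma_0^+|}$,
with $c_1>0$ so small that $\delta\le\min(1,c_0\omega/2)$.

\smallskip
For $\sigma\in\wh M$ and $\lambda\in\fa_\C^*$, the principal series acts on
the space $H_\sigma$ of $v\in L^2(K,V_\sigma)$ with
$v(km_0)=\sigma(m_0)^{-1}v(k)$, $m_0\in M$, by
$$(\pi_{\sigma,\lambda}(x)v)(k)=e^{-(\lambda+\rho)H(x^{-1}k)}v(\kappa(x^{-1}k)).$$
It is unitary for $\lambda\in i\fa^*$. For $K$-finite $v,v'$, a change of
variables gives
\begin{equation}\label{coef}
\langle\pi_{\sigma,\lambda}(x)v,v'\rangle
=\int_Ke^{(\lambda-\rho)H(xk)}\langle v(k),v'(\kappa(xk))\rangle\,dk.
\end{equation}
This is jointly analytic in $(x,\lambda)$ and bounded by
$C\phi_{\operatorname{Re}\lambda}(x)$. We put
$\wh f(\sigma,\lambda)=\int_Gf(x)\pi_{\sigma,\lambda}(x)dx$. An \emph{entry} of
$\wh f$ is a function $F(\lambda)=\langle\wh f(\sigma,\lambda)v,v'\rangle$ with
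$v,v'$ $K$-finite. For $f\in\cE$ the entries are entire.

We use the following form of the Plancherel theorem \cite{HC}. Let
$\mathcal D$ be the set of discrete series representations $\xi$ of the groups
$M'$, where $M'A'N'$ runs over the cuspidal parabolic subgroups strictly
containing $MAN$. This includes $G$ itself if $G$ has discrete series. Let
$\pi_{\xi,\nu}$, $\nu\in i\fa'^*$, be the induced representations. For
$f\in L^2(G)$ the operators $\wh f(\sigma,i\lambda)$, $\lambda\in\fa^*$, and
$\wh f(\xi,\nu)$ are defined almost everywhere, and together they determine
$f$. If $\int|f|\,\Xi<\infty$, their $K$-finite matrix entries are given almost everywhere by
the usual integrals, as one sees by truncating $f$.

The Plancherel density of the series $\pi_{\sigma,i\lambda}$ has the form
$\mu_\sigma(\lambda)=\prod_{\alpha\in\Sigma_0^+}
\mu_{\sigma,\alpha}(\langle\lambda,\alpha\rangle)$. By the explicit formulas in
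\cite{HC}, each factor $\mu_{\sigma,\alpha}(s)$ is real analytic on $\R$,
positive for $s\ne0$, and comparable to $|s|^{m_\alpha+m_{2\alpha}}$ for
$|s|\ge1$. Here $m_\alpha$, $m_{2\alpha}$ are the root multiplicities. Thus
\begin{equation}\label{mu}
c\,\delta(\lambda)^L\le\mu_\sigma(\lambda)\le C(1+|\lambda|)^{d_X-\ell},
\end{equation}
and $\mu_\sigma(\lambda)\asymp|\lambda|^{d_X-\ell}$ for large $\lambda$ in any
closed cone whose nonzero elements are regular.

By the subrepresentation theorem \cite{CM}, each $\xi\in\mathcal D$ embeds
infinitesimally in a principal series of $M'$. Fix such an embedding, with
parameter $(\sigma_\xi,\eta_\xi)$. Then $\eta_\xi$ is real, because $\xi$ has
real infinitesimal character, and we extend it by zero on $\fa'$. By induction
in stages, the $K$-finite matrix coefficients of $\pi_{\xi,\nu}$ are $K$-finite
matrix coefficients of $\pi_{\sigma_\xi,\eta_\xi+\nu}$. For the discrete series
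$\pi_k$ of $SL(2,\R)$, in the notation of \cite{SS1}, we take $\eta_\xi=|k|$.

\smallskip
We turn to heat kernels. Let $\fg_1,\dots,\fg_r$ be the simple ideals of
$\fg$. Let $\Delta_j^{\fp}$ and $\Delta_j^{\fk}$ be the sums of the squares of
orthonormal bases of $\fp\cap\fg_j$ and $\fk\cap\fg_j$. For
$t\in(0,\infty)^r$ put
$$\Omega_t=\sum_jt_j(\Delta^{\fp}_j-\Delta^{\fk}_j),\qquad
\Delta^{\fk}_t=\sum_jt_j\Delta_j^{\fk},\qquad
Q_t(\lambda)=\sum_jt_j\langle\lambda_j,\lambda_j\rangle,$$
where $\lambda_j$ is the restriction of $\lambda$ to $\fa\cap\fg_j$. The
element $\Omega_t$ is central in $U(\fg)$. It acts on $\pi_{\sigma,\lambda}$ by
$Q_t(\lambda)+c_\sigma$ with $c_\sigma$ a constant, equal to $-Q_t(\rho)$ for
trivial $\sigma$ \cite[Ch.~VIII]{Kn}.

The operator $\Omega_t+2\Delta_t^{\fk}=\sum t_j(\Delta_j^\fp+\Delta_j^\fk)$ is a
left invariant Laplacian on $G$. Let $p_t$ be its heat kernel at time one. If
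$G$ is simple, $p_t$ is the usual heat kernel of $G$ at time $t$. The function
$p_t$ is positive and invariant under conjugation by $K$, and $p_{st}$, $s>0$,
is a convolution semigroup. On $K$-finite vectors,
\begin{equation}\label{heatFT}
\wh{p_t}(\sigma,\lambda)=e^{Q_t(\lambda)+c_\sigma}\,
e^{2\pi_{\sigma,\lambda}(\Delta_t^{\fk})},
\end{equation}
and the last factor does not depend on $\lambda$.

Let $U_m(\fg)$ be the set of elements of $U(\fg)$ of order at most $m$,
regarded as distributions supported at $e$. For $D\in U_m(\fg)$ and $0<s\le1$
one has the Gaussian bound \cite[Ch.~III]{Ro}
$$|D*p_{st}(x)|\le Cs^{-(\dim G+m)/2}e^{-c\operatorname{dist}(x,e)^2/s},$$
where the distance is left invariant Riemannian. Since
$|x|\le C\operatorname{dist}(x,e)$ and volume grows at most exponentially, it
follows that
\begin{equation}\label{heatL1}
\int_G|D*p_{st}(x)|\,e^{R|x|}dx\le Cs^{-m/2}e^{CsR^2}\qquad(0<s\le1,\ R\ge0).
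\end{equation}

Let $\cR$ be the space of $K$-finite functions on $K$, regarded as measures on
$G$. Define
$$\cU_m=\operatorname{span}\{D*\psi: D\in U_m(\fg),\ \psi\in\cR\},\qquad
\cG_m(t)=\cU_m*p_t.$$
Both spaces are stable under left and right convolution by $\cR$. As $p_t$
commutes with measures on $K$, the space $\cG_m(t)\subset\cE\cap L^2(G)$
consists of the finite sums of functions
$\int_K(D*p_t)(xk^{-1})\psi(k)\,dk$. These are the $K$-finite combinations of
derivatives of order at most $m$ of the heat kernel. For functions on $G$,
$K$-finite always means on both sides.

For finite $\Gamma\subset\wh K$ put
$e_\Gamma=\sum_{\tau\in\Gamma}(\dim\tau)\overline{\chi_\tau}$ and
$f_\Gamma=e_\Gamma*f*e_\Gamma$. If $f\in L^2(G)$, then $f_\Gamma\to f$ in
$L^2(G)$ as $\Gamma$ increases.

\section{Statement and proof of the main theorem}
Fix $d\ge0$. For $f\in L^2(G)$ consider the conditions
\begin{equation}\label{B1}
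\int_G\int_{\fa^*}
\frac{|f(x)|\,\|\wh f(\sigma,i\lambda)\|\,\phi_\lambda(x)}{(1+|x|+|\lambda|)^d}
\,\mu_\sigma(\lambda)\,d\lambda\,dx<\infty\quad\text{for each }\sigma\in\wh M,
\end{equation}
where $\|\cdot\|$ is the operator norm, and
\begin{equation}\label{B2}
\int_G|f(x)|\,\phi_{\eta_\xi}(x)\,dx<\infty\quad
\text{for each $\xi\in\mathcal D$ with $\wh f(\xi,\cdot)\ne0$}.
\end{equation}
Here and below, transforms are identified if they agree almost everywhere.

\begin{Theorem}\label{main}
Let $f\in L^2(G)$ satisfy \eqref{B1}. If $\wh f(\sigma,i\,\cdot)=0$ for all
$\sigma\in\wh M$, assume also \eqref{B2}.
\begin{enumerate}
\item[(a)] If $d\le d_X$, then $f=0$.
\item[(b)] If $d>d_X$, let $m$ be the largest integer less than $(d-d_X)/2$.
Then there is $t\in(0,\infty)^r$ such that $f_\Gamma\in\cG_m(t)$ for every
finite $\Gamma\subset\wh K$.
\end{enumerate}
Conversely, let $2m<d-d_X$ and $t\in(0,\infty)^r$. Then every finite sum of
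functions $D*\psi*p_t$, with $D\in U_m(\fg)$ and $\psi$ a finite measure on
$K$, satisfies \eqref{B2} and \eqref{B1}, even with the Hilbert--Schmidt norm.
\end{Theorem}

\begin{Corollary}
A nonzero $K$-finite $f\in L^2(G)$ satisfies \eqref{B1} and \eqref{B2} if and
only if $f\in\cG_m(t)$ for some $t$ and some $m\ge0$ with $2m<d-d_X$.
\end{Corollary}

\begin{Remark}
By \eqref{upper}, parts (a) and (b) also hold with the larger weight
$e^{|\lambda||x|}\Xi(x)$. They fail with $\phi_{b\lambda}$, $0\le b<1$, since
$p_t$ then satisfies the condition with $d=0$. Solutions need not be
$K$-finite, as $p_t$ shows. For such solutions the theorem gives the form of
every $f_\Gamma$, but we do not determine which infinite sums of $K$-finite
solutions satisfy \eqref{B1}.
\end{Remark}

The proof rests on five lemmas. The first concerns the Abel transform. For
$f\in\cE$ and $K$-finite $v,v'\in H_\sigma$ define
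$$\mathcal Af(Y)=e^{\rho(Y)}\int_K\int_K\int_N
f(k'e^Ynk^{-1})\,\langle v(k),v'(k')\rangle\,dn\,dk'\,dk,\qquad Y\in\fa.$$

\begin{Lemma}\label{abel}
The function $\mathcal Af$ is integrable against every exponential, and
$\langle\wh f(\sigma,\lambda)v,v'\rangle=\int_\fa\mathcal Af(Y)e^{\lambda(Y)}dY$
for $\lambda\in\fa_\C^*$. For regular $\lambda\in\fa^*$,
$$\int_\fa\frac{|\mathcal Af(Y)|\,e^{\lambda(Y)}}{(1+|Y|)^d}\,dY\le
C\,\frac{(1+|\lambda|)^L}{\delta(\lambda)^L}
\int_G\frac{|f(x)|\,\phi_\lambda(x)}{(1+|x|)^d}\,dx.$$
\end{Lemma}

\begin{proof}
The substitution $xk=k'e^Yn$ gives, for measurable $\chi\ge0$,
$$\int_\fa|\mathcal Af|\,\chi\,dY\le
C\int_G|f(x)|\int_K\chi(H(xk))\,e^{-\rho H(xk)}dk\,dx.$$
Taking $\chi=e^\lambda$ proves the first assertion. The same substitution in
\eqref{coef} proves the second. For the third it suffices to show that
$$\int_K\frac{e^{(\lambda-\rho)H(xk)}}{(1+|H(xk)|)^d}\,dk\le
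C\,\frac{(1+|\lambda|)^L}{\delta^L}\,\frac{\phi_\lambda(x)}{(1+|x|)^d},
\qquad\delta=\delta(\lambda).$$
Put $\varepsilon=\delta/(1+|\lambda|)\le1$. The set where
$|H(xk)|\ge\varepsilon|x|$ contributes at most
$\varepsilon^{-d}(1+|x|)^{-d}\phi_\lambda(x)$. On its complement
$\lambda(H(xk))\le\delta|x|$. By \eqref{lower2}, the complement therefore contributes at
most
$$e^{\delta|x|}\,\Xi(x)\le
C(1+|\lambda|)^L(1+|x|)^Le^{-\delta|x|}\phi_\lambda(x).$$
Finally, $(1+|x|)^{L+d}e^{-\delta|x|}\le C\delta^{-L-d}$.
\end{proof}

Next comes the one-sided Euclidean theorem. The preliminary convolution with
a Gaussian is a device from \cite{BDJ}.

\begin{Lemma}\label{euclid}
Let $g\ne0$ be integrable on $\R^\ell$ against every exponential, and let
$F(\zeta)=\int g(x)e^{\zeta\cdot x}dx$. Suppose that for some $L$ and some
polynomial $q\neq0$,
$$\int\!\!\int\frac{|g(x)|\,|F(iy)|\,|q(y)|\,e^{x\cdot y}}
{(1+|x|)^L(1+|y|)^L}\,dx\,dy<\infty.$$
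Then $F=Pe^{Q+b}$, where $P$ is a polynomial, $Q$ is a real positive definite
quadratic form and $b$ is a complex linear form.
\end{Lemma}

\begin{proof}
Define $\gamma$ by $\int\gamma(x)e^{ix\cdot y}dx=q(y)e^{-|y|^2/2}$, and put
$$g_1=g*\gamma,\qquad
h(y)=\int g_1(x)e^{ix\cdot y}dx=q(y)F(iy)e^{-|y|^2/2}.$$
Then $h\ne0$ and $|h(y)|\le Ce^{-|y|^2/4}$. So $g_1$ is entire and
\begin{equation}\label{entire}
|g_1(z)|\le Ce^{|\operatorname{Im}z|^2}.
\end{equation}
Since $(1+|x'+x''|)^{-L}\le(1+|x'|)^{-L}(1+|x''|)^L$, we have
$$\int\frac{|g_1(x)|e^{x\cdot y}}{(1+|x|)^L}dx\le
C(1+|y|)^{L+\deg q}\,e^{|y|^2/2}\int\frac{|g(x)|e^{x\cdot y}}{(1+|x|)^L}dx.$$
Thus, with a larger $L$,
\begin{equation}\label{e1}
\int\!\!\int\frac{|g_1(x)|\,|h(y)|\,e^{x\cdot y}}{(1+|x|)^L(1+|y|)^L}\,dx\,dy<\infty.
\end{equation}

We turn this into a pointwise bound. Let $J(x)=\int|h(y)|e^{x\cdot y}dy$. Then
$ce^{-C|x|}\le J(x)\le Ce^{|x|^2}$. For $R\ge8$, the region $|y|>R(1+|x|)$
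contributes at most $Ce^{-R^2(1+|x|)^2/16}$ to $J(x)$. Fix $R$ so large that
this is at most $J(x)/2$ for all $x$. Then \eqref{e1} gives
$\int|g_1(x)|J(x)(1+|x|)^{-2L}dx<\infty$.

Let $I_x$ be the cube with centre $x$ and side $(1+|x|)^{-1}$. Integrating only
over $|y|\le R(1+|x|)$ shows that $J(x')\ge\frac12e^{-R\sqrt\ell}J(x)$ for
$x'\in I_x$. Consequently
\begin{equation}\label{e2}
J(x)\int_{I_x}|g_1|\le C(1+|x|)^{2L}.
\end{equation}
Let $T$ be the Taylor polynomial of $g_1$ at $x$ of degree
$k=\lceil|x|^2\rceil$. By \eqref{entire}, the function
$s\mapsto g_1(x+s(x'-x))$ is bounded on the disc $|s|\le e$, uniformly in $x$
and $x'\in I_x$. Cauchy's estimates give $|g_1-T|\le Ce^{-k}$ on $I_x$.
Expansion in Legendre polynomials gives
$\sup_{I_x}|T|\le(k+1)^{2\ell}|I_x|^{-1}\int_{I_x}|T|$. Hence
$$|g_1(x)|=|T(x)|\le(k+1)^{2\ell}\Big(|I_x|^{-1}\int_{I_x}|g_1|+Ce^{-k}\Big).$$
As $e^{-k}J(x)\le C$, we obtain from \eqref{e2}, with a new $L$,
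\begin{equation}\label{e3}
|g_1(x)|\,J(x)\le C(1+|x|)^L\qquad(x\in\R^\ell).
\end{equation}

Now let $h_1=h*\check h$, where $\check h(y)=h(-y)$. Its Fourier transform is
a constant multiple of $g_1(x)g_1(-x)$, and
$$\int|h_1(y)|\,e^{|x\cdot y|}dy\le2J(x)J(-x).$$
Multiplying \eqref{e3} at $x$ and at $-x$, we see that $h_1$ satisfies the
hypothesis of Theorem \ref{BDJ} with exponent $2L+\ell+1$. Therefore
$$g_1(z)g_1(-z)=P_0(z)e^{-2Q_0(z)},$$
with $P_0\ne0$ a polynomial and $Q_0$ real positive definite.

Irreducible algebraic hypersurfaces are analytically irreducible. So
$g_1=P_1e^\varphi$, where $P_1$ divides $P_0$ and $\varphi$ is entire. Division
by a polynomial preserves a bound of the form $Ce^{C|z|^2}$. By \eqref{entire}
and the Borel--Carath\'eodory inequality, $\varphi$ is thus a polynomial of
degree at most two. Its quadratic part must be $-Q_0$. Taking Laplace
transforms,
$$q(-i\zeta)F(\zeta)=P_2(\zeta)e^{Q(\zeta)+b(\zeta)},$$
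with $P_2$ a polynomial, $Q$ a real quadratic form and $b$ linear. The function
$P=Fe^{-Q-b}$ is entire and rational, hence a polynomial.

Suppose $Q(y_1)\le0$ for some real $y_1\ne0$, and choose $y_0$ with
$P(iy_0)\ne0$. Then $F(iy_0+isy_1)$ cannot tend to zero both as $s\to+\infty$
and as $s\to-\infty$. This contradicts the Riemann--Lebesgue lemma, so $Q$ is
positive definite.
\end{proof}

The remaining lemmas recover a function from its transform.

\begin{Lemma}\label{unique}
Let $f\in L^2(G)$ satisfy \eqref{B2}. If $\wh f(\sigma,i\,\cdot)=0$ for all
$\sigma\in\wh M$, then $f=0$. In particular this applies to
$f\in\cE\cap L^2(G)$.
\end{Lemma}

\begin{proof}
Suppose $\wh f(\xi,\cdot)\ne0$ for some $\xi\in\mathcal D$, and put
$\sigma=\sigma_\xi$, $\eta=\eta_\xi$. By convexity,
$\phi_{s\eta}\le\phi_\eta$ for $0\le s\le1$. So, for $\lambda\in\fa^*$ and
$K$-finite $v,v'$, the function
$$z\mapsto\int_Gf(x)\,\langle\pi_{\sigma,z\eta+i\lambda}(x)v,v'\rangle\,dx$$
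is continuous on $0\le\operatorname{Re}z\le1$ and holomorphic inside. By
hypothesis and continuity in $\lambda$, it vanishes on $\operatorname{Re}z=0$.
Hence it vanishes at $z=1$. Thus $f$ integrates to zero against all $K$-finite
matrix coefficients of all $\pi_{\xi,\nu}$, a contradiction. The Plancherel
theorem now gives $f=0$.
\end{proof}

\begin{Lemma}\label{degree}
Let $u\in\bigcup_j\cU_j$. If all the polynomials
$\lambda\mapsto\langle\pi_{\sigma,\lambda}(u)v,v'\rangle$, with
$\sigma\in\wh M$ and $v,v'$ $K$-finite, have degree at most $m$, then
$u\in\cU_m$.
\end{Lemma}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem, $u=\sum_i\beta(S_i)*\psi_i$, where
$S_i\in S(\fp_\C)$, $\psi_i\in\cR$ and $\beta$ is symmetrisation. Regard
$\sum S_i\otimes\psi_i$ as a function on $\fp^*\times K$, polynomial in the
first variable. Suppose its degree is $j>m$, and let $u_j\neq0$ be its
homogeneous part of degree $j$.

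Embed $\fa^*$ in $\fp^*$ orthogonally. For $X\in\fp$, the operator
$\pi_{\sigma,\lambda}(X)$ is multiplication by the function
$k\mapsto(k\cdot\lambda)(X)$, plus a differential operator independent of
$\lambda$. So the part of degree $j$ in $\lambda$ of
$(\pi_{\sigma,\lambda}(u)v)(k)$ is
$$\int_Ku_j(k\cdot\lambda,k')\,v(k'^{-1}k)\,dk'.$$
By hypothesis this vanishes for all $\sigma$ and all $K$-finite $v\in
H_\sigma$. The scalar components of these $v$ span $\cR$. Hence
$u_j(k\cdot\lambda,k')=0$ for all $k,k'\in K$ and $\lambda\in\fa^*$. Since
$K\cdot\fa^*=\fp^*$, we get $u_j=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{PW}
Let $f\in\cE\cap L^2(G)$. Suppose that every entry of $\wh f$ is $e^{Q_t}$
times a polynomial of degree at most $m$. Then $f_\Gamma\in\cG_m(t)$ for every
finite $\Gamma\subset\wh K$.
\end{Lemma}

\begin{proof}
Let $E=\pi_{\sigma,\lambda}(e_\Gamma)$ be the projection onto the $K$-types in
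$\Gamma$. The spaces $EH_\sigma$ are finite dimensional, and only finitely many
are nonzero. Put
$$\cF=\bigoplus_\sigma\C[\fa_\C^*]\otimes\operatorname{End}(EH_\sigma),\qquad
\cF_0=\{(E\pi_{\sigma,\lambda}(D)E)_{\sigma,\lambda}:D\in U(\fg)\}\subset\cF.$$
By hypothesis the family
$$\Phi(\sigma,\lambda)=e^{-Q_t(\lambda)-c_\sigma}E\wh f(\sigma,\lambda)E$$
belongs to $\cF$. We claim that $\Phi\in\cF_0$.

The centre $Z$ of $U(\fg)$ is a finitely generated commutative algebra. It acts
on $\cF$ through the infinitesimal characters of the $\pi_{\sigma,\lambda}$,
and $\cF_0$ is a submodule. These characters are obtained by restricting the
Weyl group invariants on the dual of a complex Cartan subalgebra to a translate of
$\fa_\C^*$ \cite[Ch.~VIII]{Kn}. A polynomial ring is finite over the invariants
of a finite group, so $\cF$ is a finitely generated $Z$-module.

Suppose $\Phi\notin\cF_0$. By Krull's intersection theorem for $\cF/\cF_0$,
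there are a maximal ideal $\mathfrak n_0\subset Z$ and an integer $k$ with
$\Phi\notin\cF_0+\mathfrak n_0^k\cF$. Choose a linear functional $\Lambda$ on
$\cF$ that vanishes on $\cF_0+\mathfrak n_0^k\cF$ and has $\Lambda(\Phi)\ne0$.
We have
$\mathfrak n_0^k\cF=\bigoplus_\sigma I_\sigma\otimes\operatorname{End}(EH_\sigma)$,
where the $I_\sigma\subset\C[\fa_\C^*]$ are ideals of finite codimension.
Therefore $\Lambda$ is a finite linear combination of $\lambda$-derivatives of
matrix entries at finitely many points $(\sigma,\lambda)$. The same formula
defines $\Lambda$ on entire families, and it is continuous for locally uniform
convergence.

The function $x\mapsto\Lambda(E\pi_{\sigma,\lambda}(x)E)$ is real analytic on
$G$ by \eqref{coef}. Its derivatives at $e$ are the numbers
$\Lambda(E\pi_{\sigma,\lambda}(D)E)=0$. As $G$ is connected, it vanishes
identically. Applying $\Omega_t^j$ to it gives
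$$\Lambda\big((Q_t(\lambda)+c_\sigma)^jE\pi_{\sigma,\lambda}(x)E\big)=0
\qquad(j\ge0,\ x\in G).$$
Summing the exponential series, we get
$\Lambda(e^{-Q_t(\lambda)-c_\sigma}E\pi_{\sigma,\lambda}(x)E)=0$. Since
$f\in\cE$, we may integrate against $f$ under $\Lambda$. This gives
$\Lambda(\Phi)=0$, a contradiction, and the claim follows.

Thus $\Phi(\sigma,\lambda)=\pi_{\sigma,\lambda}(u)$ with
$u=e_\Gamma*D*e_\Gamma$ for some $D\in U(\fg)$. By Lemma \ref{degree},
$u\in\cU_m$. The element $\Delta_t^\fk$ acts by a scalar on each $K$-type. So
there is $\psi\in\cR$ with
$\pi_{\sigma,\lambda}(\psi)=e^{-2\pi_{\sigma,\lambda}(\Delta_t^\fk)}E$. By
\eqref{heatFT}, the function $u*\psi*p_t\in\cG_m(t)$ has transform
$E\wh f(\sigma,\lambda)E$, which is the transform of $f_\Gamma$. By Lemma
\ref{unique} the two functions are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\wh f(\sigma,i\,\cdot)=0$ for all $\sigma$, then $f=0$ by Lemma
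\ref{unique}. In Steps 1--4 we therefore assume \eqref{B1} and that
$\wh f(\sigma_0,i\,\cdot)\ne0$ for some $\sigma_0$. Condition \eqref{B2} is not used in these steps.

\medskip\noindent{\bf Step 1:} We show that $f\in\cE$.

By \eqref{B1} and Fubini's theorem,
\begin{equation}\label{s1}
\int_G|f(x)|\,\phi_\lambda(x)(1+|x|)^{-d}dx<\infty
\end{equation}
for almost every $\lambda$ with $\wh f(\sigma_0,i\lambda)\ne0$. In particular
\eqref{s1} holds for some regular $\lambda$. By \eqref{lower2},
$\int|f|\,\Xi\,e^{\varepsilon|x|}dx<\infty$ for some $\varepsilon>0$. So the
entries of $\wh f$ are holomorphic for
$|\operatorname{Re}\lambda|<\varepsilon$. Some entry of $\wh f(\sigma_0,\cdot)$
is nonzero, and hence is nonzero almost everywhere on $i\fa^*$. Thus \eqref{s1}
holds for almost every $\lambda\in\fa^*$. Taking $\omega(\lambda)$ arbitrarily
large and using \eqref{lower2} and \eqref{upper}, we get $f\in\cE$.

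\medskip\noindent{\bf Step 2:} We show that each nonzero entry has the form
\begin{equation}\label{form}
F=Pe^{Q+b},
\end{equation}
with $P,Q,b$ as in Lemma \ref{euclid}, for the moment depending on $F$.

Let $F$ be an entry of $\wh f(\sigma,\cdot)$ and $g=\mathcal Af$ the
corresponding Abel transform. We have
$|F(i\lambda)|\le C\|\wh f(\sigma,i\lambda)\|$ and
$1+|x|+|\lambda|\le(1+|x|)(1+|\lambda|)$. So \eqref{B1}, \eqref{mu} and Lemma
\ref{abel} give
$$\int_{\fa^*}\int_\fa
\frac{|g(Y)|\,|F(i\lambda)|\,\delta(\lambda)^L\,e^{\lambda(Y)}}
{(1+|Y|)^d(1+|\lambda|)^L}\,dY\,d\lambda<\infty.$$
By the definition of $\delta$, Lemma \ref{euclid} applies with $q=\varpi^L$.

\medskip\noindent{\bf Step 3:} Put $\cM(\lambda)=\int_G|f|\,\phi_\lambda\,dx$. We
show that for every $\sigma$,
\begin{equation}\label{s3}
\int_{\fa^*}\|\wh f(\sigma,i\lambda)\|\,\cM(\lambda)\,(1+|\lambda|)^{-d}
\mu_\sigma(\lambda)\,d\lambda<\infty.
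\end{equation}

We first prove that $f$ has Gaussian decay. Apply \eqref{form} to one nonzero
entry of $\wh f(\sigma_0,\cdot)$, and use \eqref{mu} and \eqref{lower}. We find a polynomial $q\ne0$ and
$C_1>0$ such that the inner integral in \eqref{B1}, for $\sigma_0$ and without
the factor $|f(x)|$, is at least
$$c\,(1+|x|)^{-d}\int_{\fa^*}|q(\lambda)|\,
e^{-C_1|\lambda|^2+(\lambda-\rho)(x^+)}d\lambda.$$
The integral of $|q|$ over a unit ball is bounded below independently of the
centre. Indeed, translation preserves the top degree part of $q$, and all norms
on polynomials of bounded degree are equivalent. Restrict to the unit ball
about $\varepsilon x^+$, with $\varepsilon=1/(4C_1)$. There the exponent is at
least $\varepsilon|x|^2/2-C|x|-C$. Hence
$\int_G|f(x)|e^{\varepsilon|x|^2/4}dx<\infty$.

By \eqref{upper} we can now choose $R$ so large that, for all $\lambda\in\fa^*$,
$$\int_{|x|>R(1+|\lambda|)}|f|\,\phi_\lambda\,dx\le
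\int_{|x|>R}|f(x)|\,e^{|x|^2/R}dx\le\tfrac12\cM(0)\le\tfrac12\cM(\lambda).$$
Restricting \eqref{B1} to $|x|\le R(1+|\lambda|)$ gives \eqref{s3}.

\medskip\noindent{\bf Step 4:} We determine $Q$, $b$ and the degree of $P$.

Let $F=Pe^{Q+b}$ and $F'=P'e^{Q'+b'}$ be nonzero entries, belonging to $\sigma$
and $\sigma'$. For $w\in W$ and $\lambda\in\fa^*$ we have
$|F'(w\lambda)|\le C\cM(w\lambda)=C\cM(\lambda)$. By \eqref{s3},
\begin{equation}\label{s4}
\int_{\fa^*}|P(i\lambda)P'(w\lambda)|\,
e^{Q'(w\lambda)-Q(\lambda)+\operatorname{Re}b'(w\lambda)-\operatorname{Im}b(\lambda)}
\,\frac{\mu_\sigma(\lambda)\,d\lambda}{(1+|\lambda|)^d}<\infty.
\end{equation}
Every nonempty open cone contains a smaller one on which, for large $\lambda$,
$$|P(i\lambda)P'(w\lambda)|\,\mu_\sigma(\lambda)\asymp
|\lambda|^{\deg P+\deg P'+d_X-\ell}.$$
So \eqref{s4} forces $Q'\circ w\le Q$. Interchanging $F$ and $F'$ and replacing
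$w$ by $w^{-1}$ gives equality. Thus all entries share one $W$-invariant form
$Q$. The Weyl group is the product of the Weyl groups of the $\fg_j$, and each
acts absolutely irreducibly on $\fa\cap\fg_j$ when this is nonzero. Hence
$Q=Q_t$ for some $t\in(0,\infty)^r$.

Now take $F'=F$. The exponent in \eqref{s4} is linear, so it must vanish:
$\operatorname{Re}b\circ w=\operatorname{Im}b$ for all $w$. Since $W$ fixes no
nonzero vector, $b=0$. Finally, \eqref{s4} gives
$2\deg P+d_X-\ell-d<-\ell$, that is,
$$2\deg P<d-d_X.$$
This is impossible if $d\le d_X$, which proves (a). If $d>d_X$, then
$\deg P\le m$ for every entry, and Lemma \ref{PW} proves (b).

\medskip\noindent{\bf Step 5:} We prove the converse.

Let $f$ be a finite sum of functions $D*\psi*p_t=D*p_t*\psi$ as in the
statement. Then $f\in\cE\cap L^2(G)$, so \eqref{B2} holds. The operator
$\pi_{\sigma,i\lambda}(D)$ is a differential operator on $K$ whose coefficients
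are polynomials in $\lambda$ of degree at most $m$. The last factor in
\eqref{heatFT} is smoothing. Hence the Hilbert--Schmidt norm satisfies
\begin{equation}\label{c1}
\|\wh f(\sigma,i\lambda)\|_2\le C_\sigma(1+|\lambda|)^me^{-Q_t(\lambda)}.
\end{equation}

For $0<s<1$ write $D*p_t=(D*p_{st})*p_{(1-s)t}$. We have
$\int_K\phi_\lambda(xky)dk=\phi_\lambda(x)\phi_\lambda(y)$, and $p_{(1-s)t}$ is
positive and invariant under conjugation by $K$. Therefore, by \eqref{upper}
and \eqref{heatFT},
\begin{align*}
\int_G|D*p_t|\,\phi_\lambda
&\le\int_G|D*p_{st}|\,\phi_\lambda\cdot\int_Gp_{(1-s)t}\,\phi_\lambda\\
&\le e^{Q_t(\lambda)}\int_G|D*p_{st}(x)|\,e^{|\lambda||x|}dx.
\end{align*}
Choose $s=\frac12(1+|\lambda|)^{-2}$ and use \eqref{heatL1}. As $\phi_\lambda$
is $K$-biinvariant, we obtain
\begin{equation}\label{c2}
\int_G|f|\,\phi_\lambda\,dx\le C(1+|\lambda|)^me^{Q_t(\lambda)}.
\end{equation}
By \eqref{c1}, \eqref{c2} and \eqref{mu}, the integral in \eqref{B1} is at most
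$$C\int_{\fa^*}(1+|\lambda|)^{2m-d+d_X-\ell}d\lambda,$$
which is finite because $2m<d-d_X$.
\end{proof}

\section{Consequences}

\noindent 1. \emph{The group $SL(2,\R)$.} Here $d_X=2$. We use the
parametrisation of \cite{SS1}. That paper defines $\wh f$ with $\pi(x^{-1})$,
which for our purposes amounts to replacing $f$ by $\bar f$. Its main theorem
is the case $d=d'=0$ of the following.

\begin{Corollary}\label{sl2}
Let $d,d'\ge0$. Suppose that $0\ne f\in L^2(SL(2,\R))$ satisfies \eqref{B1} and
$$\sum_{k\ne0}|k|\,\|\wh f(k)\|_2\int_G
\frac{|f(x)|\,\phi_{|k|}(x)}{(1+|x|)^{d'}}\,dx<\infty.$$
Then one of the following holds:
\begin{enumerate}
\item[(i)] $d>2$, and $f$ is as in Theorem \ref{main}(b);
\item[(ii)] $d'>1$, and $f$ lies in the closed span of the matrix coefficients
of $\pi_k$ and $\pi_{-k}$ for a single $k$.
\end{enumerate}
Every $K$-finite function of either kind satisfies both conditions. So the
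conditions force $f=0$ exactly when $d\le2$ and $d'\le1$.
\end{Corollary}

\begin{proof}
If $\wh f$ is nonzero on the principal series, Theorem \ref{main} gives (i).
Otherwise let $k_1$ be the least $|k|$ with $\wh f(k)\ne0$, and let $k_2$ be
any such $|k|$. Choose a component $f_{a,b}$, of $K$-type $(a,b)$, in which
$\pi_{k_1}$ or $\pi_{-k_1}$ occurs. It is a finite combination of matrix
coefficients of discrete series $\pi_k$ with distinct $|k|\ge k_1$, since
$\pi_k$ and $\pi_{-k}$ have no common $K$-type.

At $a_s=\operatorname{diag}(e^s,e^{-s})$, a nonzero coefficient of $\pi_k$ of type
$(a,b)$ is asymptotic to a nonzero multiple of $e^{-(1+|k|)s}$ as $s\to\infty$
(\cite{Ba}, as used in \cite{SS1}). Also
$\phi_{k_2}(a_s)\asymp e^{(k_2-1)s}$, and the Haar density is $\sinh2s$. As
$|f_{a,b}|$ is bounded by the $K\times K$-average of $|f|$, we get
$\int_1^\infty e^{(k_2-k_1)s}s^{-d'}ds<\infty$. So $k_2=k_1$ and $d'>1$, which
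is (ii).

The same asymptotics give the converse for (ii). The converse for (i) follows
from Theorem \ref{main}, since only finitely many $\pi_k$ occur in a $K$-finite
function.
\end{proof}

\noindent 2. \emph{Symmetric spaces.} Let $h_t(x)=\int_Kp_t(xk)dk$. This is the
heat kernel of $G/K$, with time $t_j$ on the $j$-th factor. For right
$K$-invariant $f$, only the trivial $\sigma$ contributes and \eqref{B2} is
void.

\begin{Corollary}
A nonzero $f\in L^2(G/K)$ satisfies \eqref{B1} if and only if $f=D*h_t$ for
some $t$ and some $D\in U_m(\fg)$ with $2m<d-d_X$.
\end{Corollary}

\begin{proof}
The right $K$-invariant elements of $\cG_m(t)$ form the space $U_m(\fg)*h_t$.
It is finite dimensional, so if it contains every $f_\Gamma$, it contains $f$.
\end{proof}

\noindent 3. \emph{Hardy's theorem in the critical case.} Let $t>0$ stand for
$(t,\dots,t)$. The Fourier transforms of the functions below were described in
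\cite{Sa2, Th}. We identify the functions themselves. This gives, in every
rank, a description of the kind conjectured in \cite{Th} for rank one.

\begin{Corollary}\label{hardy}
Let $m\ge0$ be an integer. Suppose that, for some $a\ge0$ and all
$\sigma\in\wh M$,
$$|f(x)|\le C(1+|x|)^a\,\Xi(x)e^{-|x|^2/4t},\qquad
\|\wh f(\sigma,i\lambda)\|\le C_\sigma(1+|\lambda|)^me^{-t|\lambda|^2}.$$
Then $f_\Gamma\in\cG_m(t)$ for all $\Gamma$. Conversely, every
$f\in\cG_m(t)$ satisfies both estimates for some $a$.
\end{Corollary}

\begin{proof}
Clearly $f\in\cE\cap L^2(G)$. By \eqref{upper} and the Cartan decomposition,
$$\cM(\lambda)\le C\int_{\fa^+}(1+|Y|)^Le^{\lambda^+(Y)-|Y|^2/4t}dY
\le C(1+|\lambda|)^Le^{t|\lambda|^2}.$$
So \eqref{B1} holds for large $d$. By Step 4, every nonzero entry has the form
$Pe^Q$. The bound for $\cM$ gives $Q(\lambda)\le t|\lambda|^2$ on $\fa^*$. The
hypothesis on $\wh f$ gives the reverse inequality, and then $\deg P\le m$. Now
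apply Lemma \ref{PW}.

For the converse, the second estimate is \eqref{c1}. For the first, let
$f=D*p_t*\psi$ with $\psi\in\cR$, and let $0<s\le\frac12$. Then
$$|f|\le\|\psi\|_\infty\,|D*p_{st}|*h_{(1-s)t}.$$
By \cite{AO}, $h_{(1-s)t}(z)\le C(1+|z|)^Le^{-\rho(z^+)-|z|^2/4t}$, uniformly in
$s$. Together with the standard inequality $|(y^{-1}x)^+-x^+|\le|y|$, this gives
$$h_{(1-s)t}(y^{-1}x)\le
C(1+|x|)^Le^{-\rho(x^+)-|x|^2/4t}\,e^{C(1+|x|)|y|}.$$
Take $s=\frac12(1+|x|)^{-2}$ and apply \eqref{heatL1} and \eqref{upper}.
\end{proof}

\noindent 4. \emph{The Gelfand--Shilov theorem.} Let $1<p,q<\infty$ with
$1/p+1/q=1$. Let $\alpha,\beta>0$ with $\alpha\beta\ge1$, and let $d_1,d_2\ge0$.
Suppose that $f\in L^2(G)$ satisfies, for all $\sigma$,
$$\int_G\frac{|f(x)|\,\Xi(x)\,e^{(\alpha|x|)^p/p}}{(1+|x|)^{d_1}}dx<\infty,\qquad
\int_{\fa^*}\frac{\|\wh f(\sigma,i\lambda)\|\,e^{(\beta|\lambda|)^q/q}}
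{(1+|\lambda|)^{d_2}}\mu_\sigma(\lambda)d\lambda<\infty.$$
Then $f\in\cE$, and Young's inequality gives \eqref{B1} with $d=d_1+d_2$. So
$f=0$ if $d_1+d_2\le d_X$. The theorems of Morgan, Cowling--Price and Hardy, in
the forms listed in \cite[\S4]{SS1}, follow for $G$ by slightly decreasing
their constants.

\begin{Remark}
Sarkar and Sengupta \cite[Remark 4.1]{SS1} expected that in higher rank the
hypothesis would involve all the series in the Plancherel formula. Some such
condition is necessary whenever $\mathcal D\neq\emptyset$. Indeed, there are
then nonzero $L^2$ functions whose transform vanishes on the minimal principal
series, and they satisfy \eqref{B1} trivially. Theorem \ref{main} shows that
these are the only functions for which a further condition is needed. That
condition can be the integrability condition \eqref{B2}, which requires no
decay of $\wh f(\xi,\nu)$ in $\nu$.
\end{Remark}

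\end{document}
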